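\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^3}
\newcommand{\Hy}{\mathbb H}
\newcommand{\dS}{\mathrm{dS}}
\newcommand{\cF}{\mathcal F}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Electromagnetic zero modes and the magnetic Dirac gap]
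{Electromagnetic zero modes and the sharp spectral gap of the magnetic Dirac
operator in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q40; Secondary 53C27, 58J50, 46E35}
\keywords{Dirac operator, zero mode, magnetic field, sharp Sobolev inequality}

\begin{abstract}
We determine how large a magnetic field $B$ and a scalar potential $\phi$ on
$\R^3$ have to be for the massless Dirac operator to have a zero mode. The
optimal condition is linear in $\|B\|_{L^{3/2}}$ and $\|\phi\|_{L^3}$, and we
find all extremal pairs. The proof rests on a weighted Bochner inequality and
on a reflection argument for a family of Schr\"odinger forms which depends
linearly on a vector in Minkowski space.

As an application we obtain the optimal spectral gap of the magnetic Dirac
operator in the conformal class of the round three-sphere, for every value of
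$\|B\|_{L^{3/2}}$, and a sharp eigenvalue estimate on three-manifolds of
positive Ricci curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Loss and Yau \cite{LoYa} discovered that the Dirac operator on $\R^3$ can have
a kernel in a decaying magnetic field. Such zero modes cause the magnetic
collapse of atoms of large nuclear charge \cite{FLL}. The basic example is
\[
\psi_0=\frac{1+i\sigma\cdot x}{(1+|x|^2)^{3/2}}\,\eta,\qquad
A_0=\frac{3}{1+|x|^2}\,\frac{\inn{\psi_0,\sigma\psi_0}}{|\psi_0|^2},
\]
where $\sigma$ is the vector of Pauli matrices and $0\ne\eta\in\C^2$. Both
$-i\sigma\cdot\nabla\psi_0$ and $\sigma\cdot A_0\psi_0$ equal
$3(1+|x|^2)^{-1}\psi_0$, and $|\curl A_0|=12(1+|x|^2)^{-2}$. Consequently
$\psi_0$ solves
\begin{equation}\label{eq:ZM}
\sigma\cdot(-i\nabla-A)\psi=\phi\,\psi
\end{equation}
for each of the pairs
\begin{equation}\label{eq:family}
A_t=(1-t)A_0,\qquad \phi_t=\frac{3t}{1+|x|^2},\qquad 0\le t\le1 .
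\end{equation}
In terms of the Sobolev constant $S=3(\pi/2)^{4/3}$ of $\R^3$ we have
$\|\curl A_t\|_{L^{3/2}}=4S(1-t)$ and $\|\phi_t\|_{L^3}=t\sqrt{3S}$.

Every hermitian $2\times2$ potential has the form $\sigma\cdot A+\phi$, and
the norms of $B=\curl A$ in $L^{3/2}$ and of $\phi$ in $L^3$ are invariant
under gauge and conformal transformations. This raises the question for which
values of the two norms \eqref{eq:ZM} can have a nontrivial solution. On the
sphere, with $\phi$ constant, the question asks for the optimal spectral gap
of the magnetic Dirac operator. We answer it completely.

Earlier sharp results concern the two coordinate axes. For $B=0$ the bound
$\|\phi\|_{L^3}\ge\sqrt{3S}$ is a form of Hijazi's inequality \cite{Hij},
cf.\ also \cite{FrLo2}. For $\phi=0$, Frank and Loss \cite{FrLo1} proved
$\|B\|_{L^{3/2}}\ge2S$, which is half of the conjectured value $4S$. Wang and
Zhang \cite{WaZh2} have studied this problem on $\mathbb S^n$ by means of an
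integral identity and refined Sobolev inequalities, and they reach the sharp
constant at least in large dimensions. We also recall that the bound $4S$ in
dimension three is among the applications of their curl--Sobolev inequality
\cite{WaZh1}. We have not been able to check this against the text, and we
claim no priority for the endpoint $\phi=0$. Our proof of it uses neither
paper.

When both fields are present, the best bound known to us comes from the method
of Friedrich and Hijazi \cite{Fri,Hij}, as adapted to spin$^c$ and magnetic
Dirac operators in \cite{HeMo,BGH}. It reads
\begin{equation}\label{eq:old}
\frac{\|B\|_{L^{3/2}}}{2S}+\frac{\|\phi\|_{L^3}^2}{3S}\ge1 ,
\end{equation}
and it gives no information once $\|B\|_{L^{3/2}}\ge2S$.

Let a M\"obius transformation $\Phi$ of $\R^3\cup\{\infty\}$ act on fields by
\[
(dA,\phi)\longmapsto\bigl(\Phi^*dA,\ \pm|\det D\Phi|^{1/3}\,\phi\circ\Phi\bigr),
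\]
with the minus sign when $\Phi$ reverses the orientation. Our main result says
that the segment traced out by \eqref{eq:family} is the exact threshold.

\begin{theorem}\label{I:A}
Let $A\in L^3(\R^3,\R^3)$ with $B=\curl A\in L^{3/2}$, and let
$\phi\in L^3(\R^3,\R)$. Suppose that \eqref{eq:ZM} has a nonzero
distributional solution in $L^q(\R^3,\C^2)$ for some $3/2<q<\infty$. Then
\begin{equation}\label{eq:main}
\frac{\|B\|_{L^{3/2}}}{4S}+\frac{\|\phi\|_{L^3}}{\sqrt{3S}}\ge1 .
\end{equation}
Equality holds if and only if $(dA,\phi)$ is the image of $(dA_t,\phi_t)$
under a M\"obius transformation, for some $t\in[0,1]$.
\end{theorem}

Theorem \ref{I:A} is obtained from Lemma \ref{l:transfer} and Theorem
\ref{t:sphere}. For the magnetic Dirac operator $D_A$ of a closed manifold
our arguments give the following estimates.

\begin{theorem}\label{I:B}
Let $(X,g)$ be a closed connected spin three-manifold, let $A$ be a smooth
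real one-form with field $B=*dA$, and let $\lambda$ be an eigenvalue of $D_A$.
\begin{enumerate}
\item If $(X,g)$ is conformal to the round sphere, then
\[
|\lambda|\Vol(X)^{1/3}\ge\sqrt{3S}\,\Bigl(1-\frac{\|B\|_{L^{3/2}}}{4S}\Bigr).
\]
This is optimal for every value of $\|B\|_{L^{3/2}}$ in $[0,4S]$.
\item If $\Ric\ge2$, then $2|\lambda|+\max|B|\ge3$. Equality forces constant
curvature one, and it occurs on the unit sphere for every value of $\max|B|$
in $[0,3]$.
\end{enumerate}
\end{theorem}

There are two steps in the proof of Theorem \ref{I:A}. In the first we pass to
the unit sphere $\Sp$ and add a multiple of the Bochner formula for the spin
density to the Lichnerowicz formula. The multiple depends on $\|\phi\|_{L^3}$.
The outcome is that $|\psi|^{2/3}$ has nonpositive energy for a scalar
operator $-\Delta+1-V$, where $V$ is built from $|B|$ and $\phi^2$. The Sobolev
inequality would now lose a factor $3/4$. However, the conclusion holds for
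\emph{every} round metric in the conformal class, and the second step shows
that one of these metrics loses nothing. From here on $\mu$ is the normalized
volume of $\Sp$, and $\|\cdot\|_q$ is the norm of $L^q(\mu)$.

\begin{theorem}\label{I:C}
Let $V\ge0$ be a function on $\Sp$ with $\|V\|_{3/2}\le1$. There is an
orientation preserving M\"obius transformation $\Phi$ of $\Sp$ such that the
potential $V'=|\det D\Phi|^{2/3}\,V\circ\Phi$ either is identically one or
satisfies
\[
\int\bigl(|\nabla f|^2+f^2\bigr)\,d\mu>\int V'f^2\,d\mu
\qquad\text{for all } 0\ne f\in H^1(\Sp).
\]
\end{theorem}

We prove this by reflecting the problem four times, until it descends to
projective space. There we use the following theorem.

\begin{theorem}[Ritor\'e and Ros \cite{RiRo}]\label{t:RR}
In the round $\R P^3$, the least perimeter among sets of a given volume is
attained by a geodesic ball, by the complement of one, or by a tube around a
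closed geodesic.
\end{theorem}

Several of our tools have precedents. The Bochner formula has long been used
to bound the energy of unit vector fields, see e.g.\ \cite{Bri}. The passage
from an integral identity to a scalar inequality is in the spirit of
\cite{FrLo1,FrLo2,WaZh2}. Normalization by the M\"obius group goes back to
Hersch \cite{Her}, and reflection of one half of a function is the method of
\cite{Lop,Mar,FrLi}. Our mirror is not chosen by bisection, as it is in those
papers. It is an extremum of a function on the space of spheres, and this
preserves five constraints at once.

Section \ref{s:conf} fixes the notation and moves the problem to the sphere.
Section \ref{s:boch} contains the Bochner inequality. The family of
Schr\"odinger forms is introduced in Section \ref{s:family}, and the
reflection argument in Section \ref{s:refl} proves Theorem \ref{I:C}. The two
steps are combined in Section \ref{s:main}, and Theorem \ref{I:B} is deduced
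in Section \ref{s:app}.

\section{Conformal covariance and regularity}\label{s:conf}

In this section we describe the class of solutions with which we work, and we
show that it contains those of Theorem \ref{I:A}.

\begin{conv}\label{c:A}
Let $X$ be a closed connected Riemannian spin three-manifold. Clifford
multiplication $\sigma$ is normalized so that an oriented orthonormal frame
acts by the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$. We identify vectors
and one-forms. We are given a real one-form $A\in L^3$ with
$B=*dA\in L^{3/2}$, a real function $\phi\in L^3$, and a spinor
$0\ne\psi\in H^1$ such that
\[
D_A\psi=\phi\psi,\qquad\text{where}\quad
D_A=-i\sum_j\sigma_j\nabla^A_j,\quad \nabla^A=\nabla-iA .
\]
\end{conv}

The equation is conformally covariant. If the metric $g$ is replaced by
$\rho^{-2}g$, then $(\rho\psi,A,\rho\phi)$ is a solution for the new metric,
with $A$ regarded as a one-form, and $|B|$ is replaced by $\rho^2|B|$. The
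$L^3$-norms of $\psi$, $A$, $\phi$ and the $L^{3/2}$-norm of $B$ do not
change.

\begin{lemma}\label{l:transfer}
Stereographic projection turns a solution as in Theorem \ref{I:A} into a
solution on $\Sp$ which satisfies Convention \ref{c:A}.
\end{lemma}

\begin{proof}
Put $U=\sigma(A)+\phi\in L^3$ and let $D$ be the free Dirac operator. On
$\R^3$ the kernel of $D^{-1}$ is homogeneous of degree $-2$. By the
inequalities of H\"older and of Hardy--Littlewood--Sobolev, $D^{-1}U$ has norm
at most $C_r\|U\|_{L^3}$ on $L^r$ for $3/2<r<\infty$. The difference
$\psi-D^{-1}U\psi$ is harmonic and lies in $L^q$, so it vanishes.

Write $U=U_1+U_2$, where $U_1$ is bounded with compact support and $D^{-1}U_2$
has norm less than one on both $L^q$ and $L^3$. Since
$U_1\psi\in L^{3/2}$, we have $D^{-1}U_1\psi\in L^q\cap L^3$. The Neumann
series for $\psi=(1-D^{-1}U_2)^{-1}D^{-1}U_1\psi$ then shows that
$\psi\in L^3$.

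The transformed fields $\psi,A,\phi$ thus lie in $L^3(\Sp)$, and the equations
$D\psi=U\psi$ and $B=*dA$ hold away from the pole. They hold on all of $\Sp$,
because the pole can be cut off by functions whose gradients tend to zero in
$L^{3/2}$. On the sphere $D$ is invertible and $D^{-1}$ maps $L^r$ to
$W^{1,r}$ for $1<r<\infty$. The same splitting, now on $L^3$ and $L^6$, gives
$\psi\in L^6$. Hence $D\psi\in L^2$ and $\psi\in H^1$.
\end{proof}

\section{A weighted Bochner inequality}\label{s:boch}

We now derive the scalar inequality satisfied by $|\psi|^{2/3}$. Convention
\ref{c:A} is in force throughout this section.

\subsection{The spin density}
Define the vector field $W$ by $W\cdot v=\inn{\psi,\sigma(v)\psi}$, and put
$m=|W|=|\psi|^2$. At a point where $m>0$ let $n=W/m$, and choose an oriented
orthonormal frame with $e_3=n$. We set
\begin{gather*}
T_{jk}=\frac{(\nabla_jW)\cdot e_k}{2m},\qquad
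p=\frac{\nabla m}{2m}=(p_\perp,p_3),\qquad a=(T_{31},T_{32}),\\
y=T_{12}-T_{21},\qquad s=T_{11}-T_{22}+i(T_{12}+T_{21}).
\end{gather*}
Note that $T_{j3}=p_j$. The quantities $y$, $|s|$, $|a|$ and $a\cdot p_\perp$
do not depend on the frame.

\begin{lemma}\label{l:point}
Almost everywhere on $\{m>0\}$ we have $\dv W=0$ and
\begin{align}
|\nabla^A\psi|^2/m&=2|p_\perp|^2-2a\cdot p_\perp+2|a|^2+\tfrac32p_3^2
 +\tfrac12y^2+(y-\phi)^2+\tfrac12|s|^2,\label{eq:p1}\\
\tr (T^2)&=2a\cdot p_\perp+\tfrac32p_3^2-\tfrac12y^2+\tfrac12|s|^2,\label{eq:p2}\\
\nabla_WW\cdot\nabla m&=4m^3\,(a\cdot p_\perp+p_3^2).\label{eq:p3}
\end{align}
\end{lemma}

\begin{proof}
Choose a basis of spinors at the point in which $\psi=\sqrt m\,(1,0)$, and
write $\nabla_j^A\psi=\sqrt m\,(\alpha_j,\zeta_j)$. From
$(\nabla_jW)\cdot e_k=2\re\inn{\psi,\sigma_k\nabla^A_j\psi}$ we get
$\zeta_j=T_{j1}+iT_{j2}$ and $\alpha_j=p_j+iq_j$ with $q_j$ real. The Dirac
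equation reads
\[
\zeta_1-i\zeta_2+\alpha_3=i\phi,\qquad \alpha_1+i\alpha_2=\zeta_3 .
\]
The first equation says that $T_{11}+T_{22}=-p_3$, which is $\dv W=0$, and
that $q_3=\phi-y$. The second gives $q_1^2+q_2^2=|a-p_\perp|^2$. Moreover,
$|\zeta_3|=|a|$ and
\[
|\zeta_1|^2+|\zeta_2|^2=\tfrac12\bigl(|\zeta_1-i\zeta_2|^2+|\zeta_1+i\zeta_2|^2\bigr)
=\tfrac12\bigl(p_3^2+y^2+|s|^2\bigr).
\]
Adding up proves \eqref{eq:p1}. The square of the upper left $2\times2$ block
of $T$ has trace $\frac12(p_3^2-y^2+|s|^2)$, and the remaining entries
contribute $2a\cdot p_\perp+p_3^2$ to $\tr(T^2)$. This is \eqref{eq:p2}.
Finally, \eqref{eq:p3} follows from $\nabla_WW=2m^2(a,p_3)$.
\end{proof}

\subsection{Two integral formulas}
Almost everywhere on $\{m=0\}$ we have $\nabla\psi=0$, so this set contributes
nothing below. Integrals which involve $n$, $p$ or $T$ are taken over
$\{m>0\}$.

\begin{lemma}\label{l:int}
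For $\varepsilon>0$ put $h=m(m+\varepsilon)^{-1/3}$ and
$\tau=\frac13m/(m+\varepsilon)$. Then
\begin{gather}
\int h\Bigl(|\nabla^A\psi|^2/m-2\tau|p|^2+\tfrac14\Sc-\phi^2\Bigr)
 =\int h\,B\cdot n,\label{eq:I}\\
\int h\Bigl(\tr (T^2)-(1+\tau)(a\cdot p_\perp+p_3^2)+\tfrac14\Ric(n,n)\Bigr)=0.
\label{eq:II}
\end{gather}
\end{lemma}

\begin{proof}
For $\chi\in H^1$ we have the weak Lichnerowicz formula
\[
\int\inn{D_A\chi,D_A\psi}=\int\inn{\nabla^A\chi,\nabla^A\psi}
+\tfrac14\Sc\inn{\chi,\psi}-\inn{\chi,\sigma(B)\psi}.
\]
It follows from the smooth case by the embedding $H^1\subset L^6$, once $A$ is
approximated by means of the heat semigroup on forms, which commutes with $d$.
Take $\chi=F(m)\psi$ with $F(m)=(m+\varepsilon)^{-1/3}$, and note that
$mF'=-\tau F$. Since $\inn{\sigma(\nabla m)\psi,\psi}$ is real, we find
\[
\re\inn{D_A\chi,D_A\psi}=h\phi^2,\qquad
\re\inn{\nabla^A\chi,\nabla^A\psi}=F|\nabla^A\psi|^2-2\tau h|p|^2 .
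\]
This proves \eqref{eq:I}.

Next let $\delta>0$, $G(m)=F(m)/(m+\delta)$ and $Y=G(m)W$. If $\psi$ is any
smooth spinor, Bochner's formula gives
\[
\int\Bigl(\sum_{j,k}\nabla_jY_k\,\nabla_kW_j-\dv Y\dv W+\Ric(Y,W)\Bigr)=0 .
\]
The functions $mG$ and $m^2G'$ are bounded. The integrand is therefore a
quadratic form in $(\psi,\nabla\psi)$ whose coefficients are bounded
continuous functions of $\psi$, and the identity extends to $\psi\in H^1$. For
our solution $\dv W=0$, and
\[
\sum_{j,k}\nabla_jY_k\,\nabla_kW_j=4m^2G\tr(T^2)+G'\,\nabla_WW\cdot\nabla m .
\]
With $\theta=m/(m+\delta)$ we have $m^2G=h\theta$ and
$m^3G'=-h\theta(\tau+\theta)$. Thus \eqref{eq:p3} yields
\[
\int h\theta\Bigl(4\tr(T^2)-4(\tau+\theta)(a\cdot p_\perp+p_3^2)+\Ric(n,n)\Bigr)=0 .
\]
The integrand is bounded by $C_\varepsilon(|\nabla^A\psi|^2+m)$. Letting
$\delta\to0$ gives \eqref{eq:II}.
\end{proof}

\subsection{The inequality}
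In the next statement $\kappa=0$ is allowed only if $\phi=0$, and then
$\phi/\kappa$ and $\phi^2/\kappa$ are read as zero.

\begin{prop}\label{p:boch}
Suppose that $\Ric\ge2$ and let $0\le\kappa\le3/2$. Then $u=|\psi|^{2/3}$ lies
in $H^1$, and
\begin{equation}\label{eq:boch}
(3-\kappa)\int\bigl(|\nabla u|^2+u^2\bigr)+\int u^2R
\le\int u^2\bigl(B\cdot n+\phi^2/\kappa\bigr),
\end{equation}
where
$R=\frac14(\Sc-6)+\kappa(y-\phi/\kappa)^2+\frac18|a|^2+\frac12|s|^2\ge0$.
\end{prop}

\begin{proof}
Put $\beta=3-2\kappa\in[0,3]$ and add $\beta$ times \eqref{eq:II} to
\eqref{eq:I}. By Lemma \ref{l:point} the result is
\[
\int h\Bigl(\tfrac14\Sc+\tfrac\beta4\Ric(n,n)+\kappa y^2-2y\phi
+\tfrac{1+\beta}2|s|^2+Z\Bigr)=\int h\,B\cdot n ,
\]
where
\[
Z=2|a|^2+(2-2\tau)|p_\perp|^2+\bigl(\beta(1-\tau)-2\bigr)a\cdot p_\perp
+\bigl(\tfrac{3+\beta}2-(2+\beta)\tau\bigr)p_3^2 .
\]
The two curvature terms add up to at least $\frac14(\Sc-6)+3-\kappa$, and
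$\kappa y^2-2y\phi=\kappa(y-\phi/\kappa)^2-\phi^2/\kappa$. In terms of
$\vartheta=1-3\tau\in[0,1]$ we have
\begin{align*}
Z-\tfrac49(3-\kappa)|p|^2
={}&2|a|^2+\bigl(\tfrac\kappa9+\tfrac{2+\beta}3\vartheta\bigr)p_3^2\\
&+\vartheta\bigl(\tfrac23|p_\perp|^2+\tfrac\beta3\,a\cdot p_\perp\bigr)
+\kappa\bigl(\tfrac49|p_\perp|^2-\tfrac43\,a\cdot p_\perp\bigr).
\end{align*}
The two brackets in the second line are at least $-\frac38|a|^2$ and $-|a|^2$,
respectively. The right hand side is thus at least
$(2-\frac38-\frac32)|a|^2=\frac18|a|^2$, and we obtain
\[
\int h\Bigl((3-\kappa)\bigl(1+\tfrac49|p|^2\bigr)+R\Bigr)
\le\int h\bigl(B\cdot n+\phi^2/\kappa\bigr).
\]
As $\varepsilon$ decreases to zero, $h$ increases to $u^2\in L^3$. We pass to
the limit by monotone convergence on the left and dominated convergence on the
right. In particular $up\in L^2$. The gradients of the $H^1$-functions
$(m+\varepsilon)^{1/3}$ are bounded by $\frac23u|p|$ and converge pointwise to
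$\frac23up$. Hence $u\in H^1$ with $\nabla u=\frac23up$, and \eqref{eq:boch}
follows.
\end{proof}

\section{A linear family of Schr\"odinger forms}\label{s:family}

The round metrics in the conformal class of $\Sp$ are parametrized by
hyperbolic space. The aim of this section is to show that the associated forms
of $-\Delta+1-V$ depend linearly on the parameter, and to select the best one.

\subsection{Covariance}
\begin{conv}\label{c:B}
We regard $\Sp$ as the unit sphere of $\R^4$, with metric $g$. Vectors of
Minkowski space $\R^{1,4}$ are written $\xi=(\xi_0,\xi')$, and
$\inn{\xi,\xi}=-\xi_0^2+|\xi'|^2$. We put
\[
\Hy=\{\inn{\xi,\xi}=-1,\ \xi_0>0\},\qquad \dS=\{\inn{\xi,\xi}=1\},\qquad
\rho_\xi(x)=\xi_0+\xi'\cdot x .
\]
A \emph{pair} $(w,V)$ consists of real functions $w\in H^1(\Sp)$ and
$0\le V\in L^{3/2}(\Sp)$. Integrals refer to $\mu$ unless another measure is
shown.
\end{conv}

The function $\rho=\rho_\xi$ satisfies
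\begin{equation}\label{eq:rho}
\Delta\rho=-3(\rho-\xi_0),\qquad |\nabla\rho|^2=\inn{\xi,\xi}+2\xi_0\rho-\rho^2 .
\end{equation}
For $\xi\in\Hy$ the metric $g_\xi=\rho_\xi^{-2}g$ is isometric to $g$. Each
$L\in SO^+(1,4)$ determines a M\"obius transformation $\Phi$ with
$\Phi^*g=J^2g$ and $\rho_{L\xi}\circ\Phi=J\rho_\xi$ for all $\xi$. It acts on
pairs by
\[
w^L\circ\Phi=J^{-1}w,\qquad V^L\circ\Phi=J^{-2}V .
\]
This action preserves $\|V\|_{3/2}$. For a pair $(w,V)$ and any
$\xi\in\R^{1,4}$ define
\[
q_\xi=\rho|\nabla w|^2+2w\nabla\rho\cdot\nabla w+(2\xi_0-\rho)w^2-\rho Vw^2,
\qquad\rho=\rho_\xi .
\]
This density is linear in $\xi$. By \eqref{eq:rho}, where $\rho\ne0$ it can be
rewritten as
\begin{equation}\label{eq:q2}
q_\xi=\rho^{-1}\bigl(|\nabla(\rho w)|^2-\inn{\xi,\xi}w^2\bigr)-\rho Vw^2 .
\end{equation}

\begin{lemma}\label{l:cov}
For all $\xi\in\R^{1,4}$, the map $\Phi$ carries the measure
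$q_\xi(w,V)\,d\mu$ to the measure $q_{L\xi}(w^L,V^L)\,d\mu$.
\end{lemma}

\begin{proof}
Let $\xi\in\Hy$, $f=\rho_\xi w$ and $U=\rho_\xi^2V$. By \eqref{eq:q2},
$q_\xi\,d\mu$ is $|\nabla f|^2_{g_\xi}+f^2-Uf^2$ times the normalized volume
of $g_\xi$. Now $\Phi$ is an isometry from $g_\xi$ to $g_{L\xi}$ which carries
$f$ to $\rho_{L\xi}w^L$ and $U$ to $\rho_{L\xi}^2V^L$. This proves the claim
on $\Hy$, and the general case follows by linearity.
\end{proof}

An integration by parts gives
\begin{equation}\label{eq:Q}
Q_\xi(w,V):=\int q_\xi
=\int\Bigl(\rho_\xi\bigl(|\nabla w|^2+2w^2-Vw^2\bigr)-\xi_0w^2\Bigr).
\end{equation}
For $\xi=(1,0)$ this is the quadratic form of $-\Delta+1-V$.

\begin{dfn}
A pair $(w,V)$ is \emph{balanced} if $w>0$ almost everywhere and
$Q_\xi(w,V)=0$ for all $\xi\in\R^{1,4}$.
\end{dfn}

By Lemma \ref{l:cov} this property is invariant under $SO^+(1,4)$.

\subsection{The choice of the round metric}

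\begin{prop}\label{p:frame}
Let $0\le V\in L^{3/2}(\Sp)$ be nonzero. After $V$ is replaced by a suitable
$V^L$, there are $\Lambda>0$ and $w\in H^1(\Sp)$ such that
\begin{enumerate}
\item $\int(|\nabla f|^2+f^2)\ge\Lambda\int Vf^2$ for all $f\in H^1(\Sp)$,
\item $(w,\Lambda V)$ is balanced and $-\Delta w+w=\Lambda Vw$.
\end{enumerate}
\end{prop}

\begin{proof}
For $b$ in the closed unit ball of $\R^4$ write $\rho_b=\rho_{(1,b)}$ and put
\[
E_b(f)=Q_{(1,b)}(f,0),\qquad N_b(f)=\int\rho_bVf^2,\qquad
\Lambda(b)=\inf_{Vf\ne0}\frac{E_b(f)}{N_b(f)} .
\]
By \eqref{eq:q2} the form $E_b$ is nonnegative, and for $|b|<1$ it is
equivalent to the squared $H^1$-norm. The form $N_b$ is weakly continuous on
$H^1$, since $V\in L^{3/2}$. For $|b|<1$ the infimum is therefore positive and
has a nonnegative minimizer. As an infimum of continuous functions,
$\Lambda(\cdot)$ is upper semicontinuous, so it attains its maximum
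$\Lambda>0$ on the closed ball. Set $P_b=E_b-\Lambda N_b$. This form is affine
in $b$.

We claim that the maximum is not attained on the boundary. Suppose that
$|b|=1$ and $\Lambda(b)=\Lambda$, so that $P_b\ge0$. For $0<t<1$ let
$w_t\ge0$ be a minimizer for $\Lambda(tb)$ with $\int Vw_t^2=1$. Then
\[
tP_b(w_t)+(1-t)P_0(w_t)=P_{tb}(w_t)\le0 .
\]
It follows that $P_0(w_t)\le0$, which means $\|w_t\|_{H^1}^2\le\Lambda$, and
that $P_b(w_t)\le\Lambda(1-t)/t$. As $t\to1$, a subsequence converges weakly
to some $w\ge0$ with $\int Vw^2=1$ and $P_b(w)=0$. Thus $w$ minimizes $P_b$.

Let $z\in\R^3$ be the stereographic coordinate with pole $-b$, so that
$\rho_b=2/(1+|z|^2)$ and $g=\rho_b^2|dz|^2$. By \eqref{eq:q2} the
Euler--Lagrange equation for $v=\rho_bw$ is
$-\Delta_zv=\Lambda\rho_b^2Vv\ge0$. A nonzero nonnegative superharmonic
function on $\R^3$ satisfies $v\ge c(1+|z|)^{-1}$ with $c>0$. But then
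\[
2\pi^2\int w^6\,d\mu=\int_{\R^3}v^6\rho_b^{-3}\,dz=\infty ,
\]
contrary to $w\in H^1(\Sp)$. This proves the claim.

The quotient which defines $\Lambda(b)$ is unchanged when $(1,b)$ is rescaled.
By Lemma \ref{l:cov} we may therefore replace $V$ by some $V^L$ and assume
that the maximum is attained at $b=0$. This gives (1). If $f$ is a minimizer
for $\Lambda(0)$, then so is $|f|$, and the positive and negative parts
$f^\pm$ solve $(-\Delta+1)f^\pm=\Lambda Vf^\pm\ge0$. The Green kernel of
$-\Delta+1$ is strictly positive, so each part is either zero or bounded below
by a positive constant. All minimizers thus have a fixed sign, and there is
exactly one minimizer $w\ge0$ with $\int Vw^2=1$. It is positive, it solves
the equation in (2), and $Q_{(1,0)}(w,\Lambda V)=0$.

Finally, fix a unit vector $b$, define $w_t$ as before, and let $t\to0$. The
$w_t$ are bounded in $H^1$, and $P_{tb}(w_t)\le0$ now reads
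\[
0\le P_0(w_t)\le-t\,Q_{(0,b)}(w_t,\Lambda V).
\]
Hence $P_0(w_t)\to0$. Every weak limit point of the $w_t$ is then equal to
$w$, and the $H^1$-norms converge, so $w_t\to w$ strongly. We conclude that
$Q_{(0,b)}(w,\Lambda V)\le0$. The same holds for $-b$, and so
$(w,\Lambda V)$ is balanced.
\end{proof}

\section{Reflection of balanced pairs}\label{s:refl}

We shall prove that $\|V\|_{3/2}\ge1$ for every balanced pair. We treat even
pairs first and then reduce the general case to them.

\subsection{Even functions}

\begin{lemma}\label{l:even}
If $f\in H^1(\Sp)$ satisfies $f(-x)=f(x)$, then
\[
\|f\|_6^2\le\tfrac{25}{27}\|\nabla f\|_2^2+\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
We divide volumes and perimeters by the total volume. A cap in $\Sp$ of radius
$r$ has volume $v=(r-\sin r\cos r)/\pi$ and perimeter
$I(v)=\frac2\pi\sin^2r$. We claim that a subset of $\R P^3$ of volume $v$ has
perimeter at least $\frac65I(v)$. Since $I(v)=I(1-v)$, Theorem \ref{t:RR}
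reduces this to the cases of balls and tubes.

A ball has perimeter $2I(v/2)$. The derivative of $I^{3/2}$ with respect to
$v$ is a positive multiple of $\cos r$, so $I^{3/2}$ is concave. Therefore
$2I(v/2)\ge2^{1/3}I(v)\ge\frac65I(v)$.

A tube has perimeter $2\sqrt{v(1-v)}$, so we need
$I(v)^2\le\frac{25}9v(1-v)$ for $r\le\pi/2$. Let $C$ be the cap centered on
the $x_1$-axis. Then $\int_Cx_1=\frac13I(v)\sin r$. If $\sin r\ge\frac9{10}$,
the required bound follows from
\[
\int_Cx_1=\int(1_C-v)\,x_1\le\tfrac12\sqrt{v(1-v)} .
\]
If $\sin r\le\frac9{10}$, then $v\le\frac14$, and $\int_Cx_1\le v$ gives
$I(v)^2\le\frac6\pi v\le\frac8\pi v(1-v)$, which suffices as well. The claim
is proved.

Regard $|f|$ as a function on $\R P^3$, and let $f^*$ be the function on $\Sp$
with the same distribution whose superlevel sets are concentric caps. By the
claim and the P\'olya--Szeg\H{o} principle \cite{BeMe,BBG}, we have
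$\|\nabla f\|_2^2\ge\frac{36}{25}\|\nabla f^*\|_2^2$. It remains to apply the
sharp Sobolev inequality
$\|f^*\|_6^2\le\frac43\|\nabla f^*\|_2^2+\|f^*\|_2^2$ of \cite{Aub}.
\end{proof}

\subsection{The choice of the mirror}
The points $e\in\dS$ parametrize the caps $H_e=\{\rho_e>0\}$. For a pair
$(w,V)$ put
\[
\cF(e)=\int_{H_e}\Bigl(\rho_e\bigl(|\nabla w|^2+2w^2-Vw^2\bigr)-e_0w^2\Bigr).
\]

\begin{lemma}\label{l:F}
The function $\cF$ is continuous on $\dS$ and has the following properties.
\begin{enumerate}
\item Its value at $e$ for $(w,V)$ equals its value at $Le$ for $(w^L,V^L)$.
\item If $(w,V)$ is balanced, then $\cF(-e)=\cF(e)$, and $\cF(e)\to0$ as
$|e_0|\to\infty$.
\item If $e_0=0$, then $\cF$ is differentiable at $e$, and its derivative in a
tangent direction $\eta$ is
\begin{equation}\label{eq:dF}
\int_{H_e}\Bigl(\rho_\eta\bigl(|\nabla w|^2+2w^2-Vw^2\bigr)-\eta_0w^2\Bigr).
\end{equation}
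\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:rho} the outer unit normal of $H_e$ is $-\nabla\rho_e$.
Integration by parts thus gives
\[
\cF(e)=\int_{H_e}q_e+\frac1{2\pi^2}\int_{\partial H_e}w^2\,d\mathrm{Area}.
\]
Lemma \ref{l:cov} applies to the first term, and the second is invariant
because $w^L\circ\Phi=J^{-1}w$. This is (1).

By \eqref{eq:Q} we have $\cF(e)-\cF(-e)=Q_e(w,V)$, which vanishes for a
balanced pair. It then suffices to consider $e_0=-\cot r$ with $r\to0$. The
cap $H_e$ has radius $r$, and $0<\rho_e\le\tan(r/2)$ on it. Hence
\[
|\cF(e)|\le C\tan(r/2)+\cot r\;\mu(H_e)^{2/3}\|w\|_6^2=O(r).
\]
This proves (2).

The first part of $\cF$ is the integral of $\max(\rho_e,0)$ against a fixed
integrable function. It is of class $C^1$, since $\{\rho_e=0\}$ is a null set.
The second part is $-e_0$ times the continuous function $\int_{H_e}w^2$. This
gives continuity and (3).
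\end{proof}

We call a pair \emph{$k$-symmetric} if it is invariant under the reflections
$x_j\mapsto-x_j$ for $j=1,\dots,k$.

\begin{prop}\label{p:mirror}
Let $(w,V)$ be balanced and $k$-symmetric, where $0\le k\le3$. There is an
$L\in SO^+(1,4)$ with the following property. The two pairs $(w_\pm,V_\pm)$
which agree with $(w^L,V^L)$ on $\{\pm x_{k+1}>0\}$ and are even in $x_{k+1}$
are balanced and $(k+1)$-symmetric.
\end{prop}

\begin{proof}
Let $\mathbf e_0,\dots,\mathbf e_4$ be the standard basis of $\R^{1,4}$, and
let $E$ be the span of $\mathbf e_0,\mathbf e_{k+1},\dots,\mathbf e_4$. The
restriction of $\cF$ to $\dS\cap E$ is continuous and tends to zero at
infinity, so it attains a maximum or a minimum at some $e$. The Lorentz group
of $E$ contains an $L\in SO^+(1,4)$ with $Le=\pm\mathbf e_{k+1}$. This $L$
commutes with the first $k$ reflections, so $(w^L,V^L)$ is again balanced and
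$k$-symmetric. By Lemma \ref{l:F}, the function $\cF$ of this pair has an
extremum on $\dS\cap E$ at both $\mathbf e_{k+1}$ and $-\mathbf e_{k+1}$.

The functions $w_\pm$ lie in $H^1$ and are positive almost everywhere. If
$\eta=\mathbf e_0$ or $\eta=\mathbf e_j$ with $j>k+1$, then $\eta$ is tangent
to $\dS\cap E$ at $\pm\mathbf e_{k+1}$. By \eqref{eq:Q}, $Q_\eta(w_\pm,V_\pm)$
is twice the derivative \eqref{eq:dF} at $\pm\mathbf e_{k+1}$, and this
derivative vanishes. If $\eta=\mathbf e_j$ with $1\le j\le k+1$, then
$Q_\eta(w_\pm,V_\pm)=0$ because the integrand in \eqref{eq:Q} is odd in $x_j$.
\end{proof}

\subsection{The norm of a balanced potential}

\begin{theorem}\label{t:bal}
Every balanced pair satisfies $\|V\|_{3/2}\ge1$. If equality holds, then
almost every point has a neighborhood on which $w=c\rho_\xi^{-1}$ and
$V=\rho_\xi^{-2}$, for some $c>0$ and $\xi\in\Hy$.
\end{theorem}

\begin{proof}
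We prove the statement for $k$-symmetric pairs by downward induction on $k$. A
$4$-symmetric pair is even. For such a pair, $Q_{(1,0)}=0$, H\"older's
inequality and Lemma \ref{l:even} give
\[
\|\nabla w\|_2^2+\|w\|_2^2=\int Vw^2
\le\|V\|_{3/2}\bigl(\tfrac{25}{27}\|\nabla w\|_2^2+\|w\|_2^2\bigr).
\]
Thus $\|V\|_{3/2}\ge1$. Equality forces $w$ to be constant, and then $V=1$ by
the case of equality in H\"older's inequality.

For $k\le3$, Proposition \ref{p:mirror} and the induction hypothesis give
\[
\int V^{3/2}=\frac12\int V_+^{3/2}+\frac12\int V_-^{3/2}\ge1 .
\]
If equality holds, then it holds for both $V_+$ and $V_-$. The asserted local
form passes from $(w_\pm,V_\pm)$ to $(w^L,V^L)$, and from there to $(w,V)$
because $\rho_{L\xi}\circ\Phi=J\rho_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I:C}]
We may assume that $V\ne0$. Let $V'=V^L$, $\Lambda$ and $w$ be as in
Proposition \ref{p:frame}. Theorem \ref{t:bal} gives
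$\Lambda\|V'\|_{3/2}\ge1$, so $\Lambda\ge1$. If $\Lambda>1$, the strict
inequality follows from Proposition \ref{p:frame}(1).

If $\Lambda=1$, then $\|V'\|_{3/2}=1$. Near almost every point we therefore
have $w=c\rho_\xi^{-1}$ and $V'=\rho_\xi^{-2}$ with $\xi\in\Hy$. By
\eqref{eq:rho},
\[
(-\Delta+1)\rho_\xi^{-1}=2\rho_\xi^{-3}-\xi_0\rho_\xi^{-2}.
\]
The equation $-\Delta w+w=V'w$ then says that $\xi_0\rho_\xi=1$ on an open
set. This forces $\xi=(1,0)$, and so $V'=1$ almost everywhere.
\end{proof}

\section{The threshold for zero modes}\label{s:main}

The two steps can now be combined. Since $\Vol(\Sp)=2\pi^2$, we have
$4S=3\Vol(\Sp)^{2/3}$ and $\sqrt{3S}=\frac32\Vol(\Sp)^{1/3}$. In normalized
norms, \eqref{eq:main} thus becomes \eqref{eq:sphere} below.

A unit Killing field $n$ on $\Sp$ has the form $x\mapsto Kx$, where $K$ is an
orthogonal complex structure on $\R^4$. It satisfies $\curl n=2yn$ with
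$y=\pm1$. The group $O(4)$ acts transitively on these fields, and its
orientation reversing elements change the sign $y$.

\begin{theorem}\label{t:sphere}
Under Convention \ref{c:A} on $X=\Sp$ we have
\begin{equation}\label{eq:sphere}
\|B\|_{3/2}+2\|\phi\|_3\ge3 .
\end{equation}
If equality holds, then after a M\"obius transformation
\begin{equation}\label{eq:hopf}
B=(3-2\kappa)\,n,\qquad\phi=\kappa y,
\end{equation}
where $\kappa=\|\phi\|_3$ and $n$ is a unit Killing field with $\curl n=2yn$.
\end{theorem}

\begin{proof}
Assume that $\|B\|_{3/2}+2\|\phi\|_3\le3$. Then $\kappa=\|\phi\|_3$ lies in
$[0,3/2]$. Put
\[
V=\frac{|B|+\phi^2/\kappa}{3-\kappa},\qquad\text{so that}\qquad
\|V\|_{3/2}\le\frac{\|B\|_{3/2}+\kappa}{3-\kappa}\le1 .
\]
Pulling back the solution by a M\"obius transformation replaces $V$ by the
potential $V'$ of Theorem \ref{I:C} and leaves $\kappa$ unchanged. We may
therefore assume that $V$ itself satisfies one of the two alternatives of that
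theorem. By Proposition \ref{p:boch}, the nonzero function $u=|\psi|^{2/3}$
satisfies $\int(|\nabla u|^2+u^2)\le\int Vu^2$. This excludes the strict
alternative, so $V=1$. In particular $\|B\|_{3/2}+2\kappa=3$, which proves
\eqref{eq:sphere}.

Since $V=1$, the right hand side of \eqref{eq:boch} is at most
$(3-\kappa)\int u^2$. Hence $u$ is a positive constant, $R=0$ and $B=|B|n$.
Thus $p$, $a$ and $s$ vanish, and $T_{11}+T_{22}=-p_3=0$. The matrix $T$ is
then skew, so $n$ is a weak solution of the Killing equation and therefore a
smooth unit Killing field. The function $y$ of Section \ref{s:boch} is
$\frac12\,n\cdot\curl n=\pm1$. From $R=0$ we get $\phi=\kappa y$, and $V=1$
then gives $|B|=3-2\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I:A}]
The inequality follows from Lemma \ref{l:transfer} and \eqref{eq:sphere}. The
pairs \eqref{eq:family} and their M\"obius images give equality, as both norms
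are invariant.

For the converse, note that the field in \eqref{eq:hopf} is the curl of
$(\frac32-\kappa)yn$, and that $yn$ is a unit Killing field with the same sign
$y$. For fixed $\kappa$, the corresponding pairs $(dA,\phi)$ thus form one
orbit of $O(4)$, acting with the sign rule of the introduction. By Theorem
\ref{t:sphere}, any two extremal pairs with the same $\kappa$ are M\"obius
equivalent. The pair $(dA_t,\phi_t)$ is extremal with $\kappa=3t/2$, and this
completes the proof.
\end{proof}

\section{Application: the spectral gap of the magnetic Dirac operator}\label{s:app}

An eigenspinor of $D_A$ satisfies Convention \ref{c:A} with $\phi$ equal to
the eigenvalue. We apply the preceding results to this case.

\begin{proof}[Proof of Theorem \ref{I:B}]
(1) For $\phi=\lambda$ we have $\|\phi\|_{L^3}=|\lambda|\Vol(X)^{1/3}$. By
conformal covariance the estimate is \eqref{eq:sphere}.

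(2) If $|\lambda|>3/2$, the inequality is strict for trivial reasons.
Otherwise we take $\kappa=|\lambda|$ in Proposition \ref{p:boch} and obtain
\[
(3-\kappa)\int|\nabla u|^2+\int u^2R\le\bigl(\max|B|+2\kappa-3\bigr)\int u^2 .
\]
This proves the inequality. In the case of equality $u$ is a positive constant
and $R=0$. Then $\Sc=6$, hence $\Ric=2$, and $X$ has constant curvature one.

For optimality, let $\psi$ be a Killing spinor on $\Sp$ with
$\nabla_v\psi=\frac i2\sigma(v)\psi$. Then $D\psi=\frac32\psi$ and
$\sigma(n)\psi=\psi$, and $n$ is a unit Killing field with $\curl n=2n$. For
$A=tn$ with $0\le t\le3/2$ we get $D_A\psi=(\frac32-t)\psi$ and $|B|=2t$. This
gives equality in both (1) and (2).
\end{proof}

\begin{remark}
1. In the variables $\mathsf b=\|B\|_{L^{3/2}}/4S$ and
$\mathsf f=\|\phi\|_{L^3}/\sqrt{3S}$, the estimate \eqref{eq:old} is
$\mathsf f^2\ge1-2\mathsf b$. For $\mathsf b\le1$, Theorem \ref{I:A} is
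$\mathsf f^2\ge1-2\mathsf b+\mathsf b^2$. The improvement is strict whenever
$0<\mathsf b\le1$.

2. In the conformal class of the round sphere, a path of magnetic Dirac
operators whose fields stay in the ball $\|B\|_{L^{3/2}}<4S$ has no spectral
flow. Theorem \ref{I:B}(1) gives the exact rate at which the gap can close on
the way to the boundary of this ball.

3. The hypothesis $\Ric\ge2$ in Theorem \ref{I:B}(2) cannot be weakened to
$\Sc\ge6$. Indeed, on a sphere which collapses along the Hopf fibers, the zero
modes lifted from the base (cf.\ \cite{ErSo}) have $|B|$ close to
$\frac14\Sc$. This is the bound given by the Lichnerowicz formula alone.
\end{remark}

\end{document}
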